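# A cubic law for hopping in high-dimensional Mari–Kurchan hard spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hard spheres in infinite dimension are permanently caged above a dynamical transition. In finite dimension $d$ they are believed to escape by hopping, at a rate that has so far been estimated from simulations and approximate theories. We determine the order of the hopping barrier in the Mari–Kurchan model, in the thermodynamic limit and with every particle mobile. Let $\alpha=2^d\varphi/d$ be the scaled packing fraction. For Brownian dynamics, large $d$ and $\alpha_0\le\alpha\le d^{1/10}$, we prove that the cage escape time and the inverse diffusivity both lie between $e^{cd\alpha^3}$ and $e^{Cd\alpha^3}$, where $\alpha_0$, $c$ and $C$ are absolute constants. The lower bound on the escape time also holds for Newtonian dynamics. Brownian diffusion therefore survives both the dynamical transition and the void percolation threshold. Its barrier is linear in dimension and cubic in density.

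**Significance.** Mean-field theory describes the cages of a glass former but gives no lifetime for them. Here that lifetime is bounded from both sides in a many-body model of hard spheres. The bounds agree up to a constant factor in the exponent, and they identify the displacement of neighbors as the cost that controls hopping.

---

***Introduction –*** In the limit $d\to\infty$, dynamical mean-field theory predicts that hard spheres stop diffusing at $\alpha_{\rm d}\simeq4.8067$ [1,2]. Charbonneau, Jin, Parisi and Zamponi [3] used the Mari–Kurchan (MK) model [4] to study what becomes of this transition in finite $d$. Their simulations in $d=2$–$6$ showed that hopping removes it and breaks the Stokes–Einstein relation (SER). They found that the onset time of this breakdown grows exponentially with $d$, and they fitted the hopping time to an exponential of the density. They also argued that, without facilitation, motion ends when the network of cages stops percolating.

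Much of the later work concerns the random Lorentz gas, in which the neighbors are frozen. Simulations up to $d=20$ found cage escapes that are exponentially delayed with $d$ [5]. Charbonneau and Michelen recently proved that the void percolation threshold of this model lies between $d/2$ and $5d$ in reduced density [6]. They leave the activated dynamics itself as a proposed scenario. For mobile spheres, MK simulations have been compared with mean-field dynamics [7], replica theory has been extended to include hopping defects [8], and barriers have been computed within approximate theories [9,10]. Osada proved that ordinary Brownian hard spheres have a positive diffusivity [11]. None of these works establishes the size of the many-body hopping barrier.

Here we obtain it up to a constant factor. The main text states the result and its mechanism, and the Supplementary Information (SI) contains the proofs.

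***MK model –*** Consider $N$ spheres of diameter $\sigma$ in a periodic cube of side $L$, at number density $\rho$. Each pair has a quenched shift $\Lambda_{ij}=-\Lambda_{ji}$ and obeys $|x_i-x_j+\Lambda_{ij}|>\sigma$. As in Ref. [3], we use the planted equilibrium ensemble, which is uniform over all allowed positions and shifts. With $V_d(\sigma)$ the volume of a ball of radius $\sigma$, set
$$\Phi=\rho V_d(\sigma)=2^d\varphi=\alpha d .$$

We choose units with $\sigma=\sqrt d$ and with unit bare diffusivity (Brownian dynamics) or unit velocity variance per component (Newtonian dynamics). Changing these units by powers of $d$ does not affect the result. Let $\Delta(t)$ be the mean square displacement of particle 1, and let $D_N=\lim_{t\to\infty}\Delta(t)/2dt$. Let $T(\ell)$ be the first time at which its displacement reaches $\ell$.

**Theorem.** *There are absolute constants $c,C,\alpha_0,d_0>0$ and a sequence $\varepsilon_d\to0$ with the following property. Let $d\ge d_0$ and $\alpha_0\le\alpha\le d^{1/10}$. Then for all sufficiently large $N$:*

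*(i) For Brownian dynamics,*
$$e^{-Cd\alpha^3}\le D_N\le e^{-cd\alpha^3}.\tag{1}$$

*(ii) For Brownian dynamics, with probability at least $1-\varepsilon_d$,*
$$e^{cd\alpha^3}\le T(\sigma/\sqrt d)\le T(\sigma)\le e^{Cd\alpha^3}.\tag{2}$$

*(iii) The first inequality in (2) also holds for Newtonian dynamics, with the same probability.*

*The lower bound on $D_N$ and the upper bound on $T(\sigma)$ hold throughout $1\le\alpha\le d^{1/10}$.*

The order of the limits in $N$ and $t$ is immaterial. The proof gives $2dD_Nt\le\Delta(t)\le d^2+4dt\,e^{-cd\alpha^3}$ for all $t$.

***Caging –*** The exponent has a simple interpretation. At a generic point outside its cage, a particle would overlap about $\alpha d$ neighbors, each by a depth of order $\sigma/d$. A neighbor vibrates by about $\sigma/(\alpha d)$ along any one direction [1]. Moving it out of the way thus costs a free energy of order $\alpha^2$, and the total cost is of order $d\alpha^3$.

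Two things could undermine this estimate. An infinite system always contains unusually loose cages, and rearrangements far away could make a cage drift. To exclude both effects, we adapt cavity reconstruction [3,12] so that it assigns a cage center to a particle from a single snapshot. The center is computed from the neighbors' centers, and loosely caged neighbors are discarded. We show that it is an almost conserved quantity: its mean squared gradient with respect to all particle positions is at most $e^{-cd\alpha^3}$ (SI Sec. II).

***Hopping –*** The opposite bounds come from an explicit escape mechanism (SI Sec. III). The tagged particle moves along a line and pushes overlapping neighbors aside. These displace their own neighbors, and so on through a finite cascade. The deformation respects every hard-core constraint and compresses phase space by at most a factor $e^{Cd\alpha^3}$. Segments along which it works percolate, which yields diffusion.

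Configuration-dependent deformations of hard particles were used by Richthammer [13] for a different purpose. Combining allowed paths, percolation and the variational formula for $D$ follows work on kinetically constrained lattice gases [14].

***Finite-dimensional phase diagram –*** If all other particles are frozen, particle 1 is a Lorentz tracer at reduced density $\Phi$. By Ref. [6], it is then confined forever when $\alpha>5$ and $d$ is large. The Theorem shows that Brownian motion of the neighbors restores diffusion up to $\alpha=d^{1/10}$, far beyond this threshold and beyond $\alpha_{\rm d}$.

At fixed $\alpha\ge\alpha_0$, it also shows that $\ln(1/D)$ is of order $d$. The instantonic form proposed for the Lorentz gas [5,6] thus holds for the many-body model. The density dependence differs from the extrapolation of Ref. [3]: in the present regime $\ln T$ grows as $\varphi^3$, not as $\varphi$.

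***SER breakdown –*** A decoupling of diffusion from relaxation is usually attributed to rare fast particles. Equations (1) and (2) limit their effect. The diffusion time $\tau_D=\sigma^2/D$ and the typical escape time $T(\sigma)$ obey
$$c'\le\frac{\ln\tau_D}{\ln T(\sigma)}\le C'$$
with absolute constants. In any fractional relation $\tau_D\sim T(\sigma)^{1-\omega}$, the exponent $1-\omega$ therefore stays bounded away from zero as density and dimension grow. Our bounds do not determine $\omega$, nor whether it vanishes.

***Conclusions –*** In the dense, high-dimensional MK model, the hopping barrier is of order $d\alpha^3$. The constants are not optimized, and the Theorem makes no claim about $d=2$–$6$ or about spheres without random shifts. Three problems remain open: the sharp prefactor, exponential caging all the way down to $\alpha_{\rm d}$, and an upper bound on the Newtonian escape time.

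---

# Supplementary Information

## I. INTRODUCTION

### A. The model

Constants $c,C>0$ are absolute and may change from line to line. Throughout, $d$ is large and $1\le\alpha\le d^{1/10}$. Define the gap of a separation vector $\xi$ by $h(\xi)=(|\xi|^2-d)/2$. Then
$$h(\xi-z)=h(\xi)-\xi\cdot z+|z|^2/2 .\tag{S1}$$
A Poisson process of intensity $\rho$ has gap density $\Phi(1+2h/d)^{d/2-1}$. This lies between $\Phi$ and $\Phi e^h$ for $h\ge0$, and is at most $\Phi e^{h/2}$ for $h<0$.

In the planted measure $\mu$, the pair separations $x_i-x_j+\Lambda_{ij}$, $i<j$, are independent and uniform outside the excluded ball. As $N\to\infty$, the neighborhood of particle 1 therefore converges to a tree. The children of each vertex form an independent Poisson process of intensity $\rho$ on $\{h>0\}$ around it. On a tree we absorb the shifts into the positions.

### B. Standard tools

Write $\Gamma(f)=\sum_i|\nabla_if|^2$, summed over components if $f$ is a vector. Brownian dynamics is the reflecting diffusion with Dirichlet form $\mathbb E\,\Gamma(f)$. Both dynamics preserve $\mu$. We use four standard facts.

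**(T1)** *Variational formula* [15]. For Brownian dynamics,
$$D_N=\inf_f\mathbb E\,\Gamma(x_1^1+f),$$
where $x_1^1$ is the first coordinate of particle 1 and $f$ ranges over periodic $H^1$ functions, which may depend on the shifts. Moreover $\Delta(t)\ge2dD_Nt$. The increments of $u=x_1^1+f$ over a time $t$ have mean square at most $2t\,\mathbb E\Gamma(u)$.

**(T2)** *Maximal inequalities.* For Brownian dynamics, the forward–backward martingale decomposition [16] gives
$$\mathbb E\sup_{t\le T}|f(t)-f(0)|^2\le CT\,\mathbb E\Gamma(f).$$
For Newtonian dynamics, integrating $|\dot f|$ gives $\mathbb E\sup_{t\le T}|f(t)-f(0)|\le T(\mathbb E\Gamma(f))^{1/2}$.

**(T3)** *Vapnik–Chervonenkis inequality* [17]. Take $n\ge Cd$ independent points from any law on $\mathbb R^d$. Except with probability $e^{-cn}$, the empirical frequency of every half-space is within $1/100$ of its probability.

**(T4)** *Spheres and Poisson processes.* If $\eta$ is uniform on a sphere centered at the origin, then $\mathbb Ee^{\eta\cdot z}\le e^{|\eta|^2|z|^2/2d}$. For a Poisson process of intensity measure $\nu$, $\ln\mathbb Ee^{\sum f}=\int(e^f-1)\,d\nu$. A Poisson variable of mean $\bar n$ is at least $k$ with probability at most $(e\bar n/k)^k$. Finally, the Mecke formula [18] writes the expectation of a sum over points as an integral over one point inserted into an independent copy of the process.

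## II. CAGING

### A. Reconstruction of cage centers

We fix small constants $r\le1/12$ and $\kappa\le1/1200$, then a large constant $K$, and finally a large $\alpha_0$. In this section $\alpha\ge\alpha_0$. Put
$$\gamma=r/30,\qquad w=K/\alpha\le\gamma,\qquad m=\Phi w=Kd,\qquad G(t)=\min(t^2/w,\,t).$$
The constants $c,C$ do not depend on $K$, except in bounds of the form $e^{-cd\alpha^3}$, which are used only after $K$ is fixed.

Let $\chi$ be smooth and nonincreasing, equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$. Define a convex auxiliary potential by
$$v'(h)=-\frac{\chi(4h/d)}{1+e^{h/w}},\qquad v(h)=0\ \text{ for }h\ge d/2 .$$
It satisfies
$$\begin{gathered}0\le v\le w\ln(1+e^{-h/w}),\qquad |v'|\le\min(1,e^{-h/w}),\qquad |v'|\le \frac{e\,v}{w}+e^{-2d},\\ 0\le v''\le\frac Cw e^{-|h|/w},\qquad v''\ge\frac cw\ \text{ for }|h|\le3w,\qquad |v'''|\le \frac C{w^2}.\end{gathered}\tag{S2}$$
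The third bound follows by integrating $|v'|$ over $[h,h+w]$ when $h\le d/4-w$, and from the second bound otherwise.

Let $\psi(h)$ equal 1 for $h\le-2\gamma$, equal 0 for $h\ge-\gamma$, and be linear in between. Let $\theta(t)=\min(1,(t-1)_+)$.

Each particle sends its parent a *message* $(a,R)$. This consists of a weight $a\in[0,1]$ and a center $R$ within distance $r$ of its position $x$. We write $b=R-x$.

**Procedure-Reconstruction**

1. At depth 0, set $a=1$ and $R=x$.
2. Given the depth-$n$ messages $(a_j,R_j)$ of the children, form
$$W(z)=\sum_ja_j\,v(h(R_j-z)),\qquad U(z)=\sum_ja_j\,\psi(h(R_j-z)).$$
3. Define the stiffness and the barrier at a point $R$ by
$$M(R)=\inf_{0<|z|\le2r}\frac{W(R+z)-W(R)-\nabla W(R)\cdot z}{m\,G(|z|)},\qquad B(R)=\min_{r/2\le|z|\le r}\frac{U(R+z)}{\Phi}.$$
4. Look for a critical point $R$ of $W$ with $|R-x|<r$, $M(R)>\kappa$ and $B(R)>\kappa$. If there is one, the depth-$(n+1)$ message has center $R$ and weight
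$$a=\theta(M(R)/\kappa)\;\theta(B(R)/\kappa)\;\theta(3-2|R-x|/r).$$
Otherwise set $a=0$ and $R=x$.

The point in step 4 is unique, because it strictly minimizes $W$ within distance $2r$. The Hessian of $W$ there is at least $2\kappa m/w=2\kappa\Phi$. By the implicit function theorem, $R$ is locally Lipschitz in the inputs wherever $a>0$. The weight vanishes continuously when any condition in step 4 fails, so $a$ is locally Lipschitz everywhere.

Only children within distance $2\sqrt d$ contribute. Their number $n_{\rm c}$ is Poisson with mean at most $2^d\Phi$. The message law is isotropic and independent of the sender's position relative to its parent.

The key property is that $W$ and $U$ do not involve the particle's own position $x$. That position only selects a well, and it enters $a$ only through the last factor.

### B. Most particles have a center

Call a message *regular* if $a=1$ and $|b|\le w/10$. Place the parent at $x=0$.

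**Lemma 1.** *Suppose that the children's messages are regular with probability at least $1-e^{-10d}$. There is an event $\mathcal G$, of probability at least $1-e^{-10d}$, on which $W$ has a critical point $R$ with*
$$|R|\le w/10,\qquad M(R)\ge3\kappa,\qquad B(R)\ge3\kappa .$$
*On $\mathcal G$ this remains true after inserting one more child, with any allowed position and any message. The insertion moves $R$ by at most $2w/(\kappa K\sqrt d)$.*

By induction, messages of every depth are then regular with probability at least $1-e^{-10d}$.

*Proof.* **The regular centers.** The centers $\eta$ of regular children form an isotropic Poisson process. Its intensity at $\eta$ is $\rho$ times the probability that a message is regular and $h(\eta-b)>0$. By (S1), the symmetry $b\to-b$, and (T4), this intensity is
$$\text{between }\rho/3\text{ and }\rho\ \text{ if }h(\eta)\ge0,\qquad\text{at most }2\rho\,e^{-h(\eta)^2/w^2}\ \text{ if }h(\eta)<0.\tag{S3}$$
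For the second bound, put $t=-h(\eta)$. If $t\ge|b|^2$, we need $-\eta\cdot b>t/2$, which has probability at most $e^{-t^2/8|b|^2}$. If $t<|b|^2$, the bound exceeds $\rho$.

**The good event.** Let $W_{\rm reg}$ be the contribution of regular children to $W$. Let $\delta$ be a small constant, chosen below. Define $\mathcal G$ by four conditions.

- (a) $W_{\rm reg}(0)\le Cmw$.
- (b) $|\nabla W_{\rm reg}(0)|\le\delta m$.
- (c) For each $s\in\{w,\gamma\}$, the set $S_s$ of regular centers with $0\le h(\eta)\le s$ has at least $\Phi s/6$ points. For every unit vector $e$, at least a quarter of them satisfy $\eta\cdot e\ge1/2$, and at most a tenth satisfy $|\eta\cdot e|>4$.
- (d) $n_{\rm c}\le3^d\Phi$, and at most two of these children are irregular.

Each condition fails with probability at most $e^{-11d}$ when $K$ is large.

For (a), use $e^{v/w}-1\le e^{-h/w}$ and (S3) to get $\ln\mathbb Ee^{W_{\rm reg}(0)/w}\le Cm$.

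For (b), (T4) and (S3) give $\ln\mathbb Ee^{\lambda e\cdot\nabla W_{\rm reg}(0)}\le C\lambda^2m$ for $|\lambda|\le1$. A union bound over a $1/2$-net of the unit sphere bounds the failure probability by $5^de^{-c\delta^2m}$.

For (c), apply (T3). The two events have probabilities at least $0.30$ and at most $0.07$ for large $d$.

For (d), the number of irregular children is Poisson with mean at most $e^{-9d}$, and the tail of $n_{\rm c}$ is negligible.

**Stiffness.** Work on $\mathcal G$, possibly with an inserted child. There are at most three irregular children. Each has $h(\eta)\ge-2r\sqrt d$, so it adds at most $\sqrt d$ to $W(0)$ and at most $2\sqrt d$ to $|\nabla W(0)|$. Hence $W(0)\le Cmw$ and $|\nabla W(0)|\le2\delta m$.

Take any $R$ with $|R|\le w/10$ and $W(R)\le W(0)$, and any $z$ with $|z|\le2r$. Put $h_j=h(R_j-R)$ and $\delta_j=-(R_j-R)\cdot z+|z|^2/2$. By (S1),
$$W(R+z)-W(R)-\nabla W(R)\cdot z=\sum_ja_j\big[v(h_j+\delta_j)-v(h_j)-v'(h_j)\delta_j\big]-\frac{|z|^2}2\sum_ja_j|v'(h_j)|.\tag{S4}$$
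By (S2) and (d), the last sum is at most $eW(0)/w+1\le C_1m$.

Every bracket is nonnegative. By (c), at least $m/40$ points of $S_w$ satisfy both $\eta\cdot z\ge|z|/2$ and $|\eta\cdot R|\le4|R|$. For these, $|h_j|\le2w$ and $\delta_j\le-|z|/3$. Their brackets equal
$$\int_0^{|\delta_j|}(|\delta_j|-s)\,v''(h_j-s)\,ds\ge c\,G(|z|).$$
The first sum in (S4) is therefore at least $c_1mG(|z|)$, with $c_1$ and $C_1$ independent of $r$ and $K$. Since $|z|^2\le2rG(|z|)$, choosing $r\le c_1/2C_1$ gives $M(R)\ge c_1/2$.

Apply this first at $R=0$, and take $\delta<c_1/40$. It shows that $W(z)>W(0)$ when $|z|=w/10$. The minimizer $R$ of $W$ over that ball is thus an interior critical point, and $M(R)\ge c_1/2$.

**Barrier.** If $r/2\le|z-R|\le r$, then $r/3\le|z|\le2r$. A quarter of the points of $S_\gamma$ satisfy $\eta\cdot z\ge|z|/2$. For these, $h(\eta-z)\le\gamma-|z|/3\le-2\gamma$. Thus $B(R)\ge\gamma/24$. We take $3\kappa\le\min(c_1/2,\gamma/24)$.

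**Insertion.** Let $R^\circ$ and $R$ be the minimizers before and after insertion. The added term in $W$ is $2\sqrt d$-Lipschitz. Comparing the two minima gives
$$\kappa m|R-R^\circ|^2/w\le2\sqrt d\,|R-R^\circ|,$$
which is the last assertion. ∎

### C. Centers are slow variables

For a depth-$n$ message, define
$$\mathcal E_n=\mathbb E\big[\Gamma(a)+1_{a>0}\Gamma(R)\big],\qquad\mathcal E_0=d .$$

**Lemma 2.** *At every depth,*
$$\mathbb P(U(x)\ge\kappa\Phi)\le e^{-cd\alpha^3},\qquad\mathcal E_{n+1}\le\tfrac12\mathcal E_n+Ce^{-cd\alpha^3}.\tag{S5}$$

*Proof.* **The particle's own position.** The value $U(x)$ is at most the number of irregular children plus the number of regular ones with $h(\eta)<-\gamma$. By (S3), this total is Poisson with mean at most
$$\Phi e^{-\gamma^2/w^2}+e^{-9d}\le2\Phi e^{-\gamma^2/w^2}.$$
Consequently,
$$\mathbb P(U(x)\ge\kappa\Phi)\le\Big(\frac{2e}{\kappa}\,e^{-\gamma^2\alpha^2/K^2}\Big)^{\kappa\alpha d}\le e^{-cd\alpha^3}.$$

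On $\{a>0\}$ we have $\nabla_xR=0$. The gradient $\nabla_xa$ is at most $2/r$. It vanishes unless $r/2\le|R-x|\le r$ and $B(R)>\kappa$, and in that case $U(x)>\kappa\Phi$. This accounts for the last term in (S5).

**The subtrees.** Different children depend on disjoint sets of particles, so their contributions to $\Gamma$ add. Denote the contribution of subtree $j$ by $\Gamma_j$, and put $g_j=\Gamma(a_j)+1_{a_j>0}\Gamma(R_j)$. The Hessian bound and (S2) give the crude estimate
$$\Gamma_j(a)+1_{a>0}\Gamma_j(R)\le d^C(1+n_{\rm c})^2g_j .\tag{S6}$$
Here $M$ is Lipschitz because $W$ has bounded third derivatives and $|z|^2\le2rG(|z|)$.

We sum over $j$ with the Mecke formula, treating $j$ as an inserted child. This is a leave-one-out argument of the kind used for high-dimensional regression [19].

Suppose first that the other children do not satisfy $\mathcal G$. By (S6) and Cauchy–Schwarz, the total contribution is at most
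$$2^d\Phi\cdot d^C\cdot4^d\Phi^2\cdot e^{-5d}\,\mathcal E_n\le e^{-d}\mathcal E_n .$$

Suppose now that they satisfy $\mathcal G$. By Lemma 1, $a$ is locally equal to 1, so $\Gamma_j(a)=0$. Put $\zeta=R_j-R$. Differentiating $\nabla W(R)=0$ gives
$$\nabla^2W(R)\,dR=v'\zeta\,da_j+a_j\big(v''\zeta\zeta^{\mathsf T}+v'\big)\,dR_j ,$$
where $v'$ and $v''$ are evaluated at $h(\zeta)$. Let $Q_j=\sum_i(\nabla_iR_j)(\nabla_iR_j)^{\mathsf T}$ when $a_j>0$, and $Q_j=0$ otherwise. Since $|\zeta|^2\le2d$ on the support of $v$,
$$\Gamma_j(R)\le\frac C{\Phi^2}\Big[d\,v'^2\,\Gamma(a_j)+v'^2\,{\rm tr}\,Q_j+d\,v''^2\,\zeta^{\mathsf T}Q_j\zeta\Big].\tag{S7}$$

Let $\zeta^\circ=R_j-R^\circ$, where $R^\circ$ is the center without child $j$. For large $K$, Lemma 1 gives $|h(\zeta)-h(\zeta^\circ)|\le w$ and $|\zeta-\zeta^\circ|\le1$. With $h^\circ=h(\zeta^\circ)$, it follows that
$$v'^2\le C\min(1,e^{-2h^\circ/w}),\qquad v''^2\le\frac C{w^2}e^{-2|h^\circ|/w},\qquad\zeta^{\mathsf T}Q_j\zeta\le2\zeta^{\circ\mathsf T}Q_j\zeta^\circ+2\,{\rm tr}\,Q_j .$$

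Condition on the other children and on the internal configuration of subtree $j$. Then $\zeta^\circ$ is a translate of the inserted position. We may bound its integral by extending it to the whole ball $|\zeta^\circ|\le2\sqrt d$, with intensity $\rho$. The angular average of $\zeta^{\circ\mathsf T}Q_j\zeta^\circ$ is at most $4\,{\rm tr}\,Q_j$. The bounds on $v'^2$ and $v''^2$ integrate to at most $C\Phi$ and $C\Phi/w$. Thus (S7) contributes at most
$$C\Big(\frac d\Phi+\frac d{\Phi w}\Big)\mathcal E_n=C\Big(\frac1\alpha+\frac1K\Big)\mathcal E_n\le\tfrac14\mathcal E_n ,$$
once $K$ and then $\alpha_0$ are large. ∎

From now on, fix a finite depth at which $\mathcal E_n\le e^{-cd\alpha^3}$.

In the finite system, run the same recursion along non-backtracking paths of the neighbor graph. The gradients are bounded by a polynomial in the number of such paths of bounded length. This number has moments bounded uniformly in $N$, and the probability of a cycle tends to zero. All the expectations above therefore converge to their tree values as $N\to\infty$.

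### D. Lower bound on the escape time

Choose $k\in(2\pi/L)\mathbb Z\cap[1,2]$. For the message of particle 1, set
$$F=a\,\big(e^{ikR^1},\dots,e^{ikR^d}\big).$$
Then $\mathbb E\Gamma(F)\le Cd\,e^{-cd\alpha^3}$. By (T2), under either dynamics, $|F(t)-F(0)|\le1/10$ for all $t\le e^{cd\alpha^3/4}$, except with probability tending to zero as $d\to\infty$.

Also $a(0)=1$ with probability tending to one. On both events, $a(t)\ge0.9$, the center moves continuously, and no phase changes by as much as $\pi/2$. Hence $|R(t)-R(0)|\le\pi/20$, and
$$|x_1(t)-x_1(0)|\le\pi/20+2r<1=\sigma/\sqrt d .$$
This proves the first inequality in (2), and part (iii).

### E. Percolation of loose cages and the upper bound on $D$

The diffusivity also receives contributions from the rare particles with $a<1$. We show that their motion is almost always local. The next lemma uses separated waypoints with disjoint sets of obstacles, as in the proof of Charbonneau and Michelen for the Lorentz gas [6].

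Let $n=\lceil\alpha^2\rceil$ and $r_*=n\lambda_0+1$, where $\lambda_0$ is a large constant. Note that $r_*\ll\sqrt d$.

**Lemma 3.** *With probability at least $1-e^{-cd\alpha^3}$, there is no path from $x$ to distance $r_*-1$ along which $U<3\kappa\Phi$.*

*Proof.* Put $x=z_0=0$. Fix a 1-net of the ball of radius $r_*$, with at most $(3r_*)^d$ points. Such a path crosses each sphere of radius $k\lambda_0$, for $1\le k\le n$. It therefore gives net points $z_k$, each within distance 1 of a point where $U<3\kappa\Phi$, such that
$$|z_k-z_l|\ge(\lambda_0-2)|k-l|\qquad(0\le k,l\le n).$$

Fix these points. For $k\ge1$, let $P_k$ be the set of regular centers satisfying
$$-2\le h(\eta-z_k)\le-1,\qquad h(\eta-z_l)\ge0\ \text{ for all }l\ne k .$$
These sets occupy disjoint regions and are independent. The condition with $l=0$ allows us to use the first part of (S3).

By (S1) and (T4), the condition for a given $l$ removes at most a fraction $e^{-|z_k-z_l|^2/18}$ of the shell around $z_k$. For large $\lambda_0$, these fractions sum to at most $1/10$. The shell has $\rho$-mass at least $\Phi/5$. Hence $\mathbb E|P_k|\ge\Phi/20$, and every half-space through $z_k$ carries at least $1/8$ of the intensity of $P_k$.

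By (T3), except with probability $e^{-c\Phi}$, every such half-space contains at least $\Phi/400$ points of $P_k$. If $|z-z_k|\le1$ and $(\eta-z_k)\cdot(z-z_k)\ge0$, then $h(\eta-z)\le-1/2$. Thus $U\ge\Phi/400\ge3\kappa\Phi$ on the unit ball around $z_k$.

The probability of a path is therefore at most $[(3r_*)^de^{-c\alpha d}]^n$. Since $\ln r_*=O(\ln\alpha)$, this is at most $e^{-cd\alpha^3}$. ∎

We now build a trial function for (T1). Set
$$V(z)=U(z)/\Phi+(|z-x|-r_*)_+ .$$
Let $u_s$ be the supremum of the first coordinate over the component of $\{V<s\}$ containing $x$. If $V(x)\ge s$, set $u_s=x^1$. Define
$$u=\frac1\kappa\int_\kappa^{2\kappa}u_s\,ds .$$
For $s\le1$, the function $u_s$ is nondecreasing in $s$, and $0\le u_s-x^1\le r_*+1$. Thus $u-x^1$ is a bounded periodic function.

Changing $V$ by at most $\epsilon$ leaves the new $u_s$ between the old $u_{s-\epsilon}$ and $u_{s+\epsilon}$. It therefore changes $u$ by at most $\epsilon(r_*+1)/\kappa$. This gives $\Gamma_j(u)\le d^Cg_j$.

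Moving $x$ by $\epsilon$ at fixed $V$ changes $u_s$ by at most $\epsilon$, except at levels within $\epsilon\,{\rm Lip}(V)$ of $V(x)$. Together with the previous bound, this gives $|\nabla_xu|\le d^C(1+n_{\rm c})$.

Moreover, $\nabla_xu=0$ if $U(x)<\kappa\Phi$ and the path of Lemma 3 is absent. In that case the relevant components contain $x$ in their interior and stay strictly within distance $r_*$ of it. Lemmas 2 and 3, with Cauchy–Schwarz, now yield
$$\mathbb E\Gamma(u)\le e^{Cd}e^{-cd\alpha^3}\le e^{-cd\alpha^3/2}$$
for large $\alpha_0$. The passage to finite $N$ is as in Sec. II C. By (T1), this proves the upper bound in (1) and the upper bound on $\Delta(t)$ stated after the Theorem.

## III. HOPPING

This section requires only $1\le\alpha\le d^{1/10}$.

### A. Pushing one neighbor

We first move a particle $j$ by $te_j/\sqrt d$, where $e_j$ is a unit vector and $0\le t\le t_*=d^{1/10}$, without creating overlaps in its subtree.

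For a descendant $k$ with parent $k'$, let $\xi_k$ be its position relative to $k'$. Put
$$e_k=\xi_k/|\xi_k|,\qquad g_k=\sqrt d\,(|\xi_k|-\sqrt d),\qquad\ell_n=2^{-n}/\alpha .$$
In this section $g_k$ denotes this radial gap. The gaps of the children of a particle have density $\Phi(1+g/d)^{d-1}\le\Phi e^g$. Their directions are independent and uniform.

**Procedure-Cascade**

1. Generation 0 consists of $j$, with $p_j=1$.
2. Generation $n$ consists of the children $k$ of generation $n-1$ with $g_k<\ell_n$. For each, set
$$s_k=p_{k'}\,e_k\cdot e_{k'},\qquad p_k=s_k(1-g_k/\ell_n).$$
3. Move every member $k$ by $tp_ke_k/\sqrt d$. All quantities are evaluated in the original configuration.

The expected number of members is at most $\sum_n(3d)^n2^{-n(n+1)/2}\le e^{C\ln^2d}$. In particular, the cascade is almost surely finite.

Call the cascade *safe* if $|e_k\cdot e_{k'}|\le d^{-1/4}$ for every member $k'$ and every child $k$ of it with $g_k\le t_*$. By (T4), it is unsafe with probability at most
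$$e^{C\ln^2d}\cdot\Phi e^{t_*}\cdot2e^{-\sqrt d/2}\le e^{-\sqrt d/3}.$$

**Lemma 4.** *A safe cascade creates no overlap in the subtree. There is a random variable $Z\ge1$, independent of $t$ and with $\mathbb EZ^2\le C$, such that the Jacobian $J$ of the map on the descendants satisfies*
$$-\ln J\le2\alpha^2(t+t^2)Z,\qquad\text{and}\qquad\sum_kp_k^2\le\alpha^2Z .$$

*Proof.* Let $k'$ belong to generation $n-1$, and define $s_k$ as above for all its children. If $g_k\le t_*$, safety gives
$$|ts_k|\le t_*d^{-n/4}\le\ell_n/2 .$$
Project the new separation of $k$ and $k'$ onto $e_k$. The new radial gap is at least $g_k(1-ts_k/\ell_n)$ if $k$ is a member, and at least $g_k-ts_k$ otherwise. Both are positive. This includes the case $g_k>t_*$, because $|s_k|\le1$.

The map is triangular in the order of generations. Each member moves radially about the original position of its parent. Hence $J=\prod_{k\ne j}J_k$, where for $k$ in generation $n$
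$$J_k=\Big(1-\frac{ts_k}{\ell_n}\Big)\Big(1+\frac{tp_k}{d+g_k}\Big)^{d-1}.$$
Using $\ln(1+y)\ge y-y^2$ for $|y|\le1/2$, we obtain $-\ln J\le t|X|+2t^2Y$, with
$$X=\sum_{k\ne j}s_k\beta_k,\qquad Y=\sum_{k\ne j}\frac{s_k^2}{\ell_{n(k)}^2},\qquad\beta_k=\frac1{\ell_n}-\frac{(d-1)(1-g_k/\ell_n)}{d+g_k}\in\Big[0,\frac1{\ell_n}\Big].$$

For a parent in generation $n-1$, consider the sum of $(e_k\cdot e_{k'})^2$ over its children in the cascade. This sum has mean at most $3\alpha\ell_n$ and variance at most $9\alpha\ell_n/d$. Its $L^2$ norm is therefore at most $6\cdot2^{-n/2}$. Applying Minkowski's inequality conditionally, generation by generation, gives
$$\|Y\|_2\le\alpha^2\sum_n4^n6^n2^{-n(n+1)/4}\le C\alpha^2 .$$

The cross terms in $\mathbb EX^2$ vanish. Indeed, for two distinct members, the later one (or either, in the same generation) has a cosine whose sign is symmetric given all other factors. Thus $\mathbb EX^2\le\mathbb EY\le C\alpha^2$. Take $Z=1+|X|/\alpha+Y/\alpha^2$. ∎

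### B. Clearing a path

Let $\mu_0$ be the planted measure with all constraints on particle 1 removed. For large $N$,
$$\mu_0\le\mu\ \text{ on allowed configurations},\qquad\mu\le2e^\Phi\mu_0 .\tag{S8}$$
Under $\mu_0$, the other particles as seen from particle 1 converge to a Poisson process on all of space, each carrying an independent subtree. We call them obstacles.

Let $\Pi$ be the plane of the first two coordinates. For $z\in\Pi$, write $h_j(z)=h(\xi_j-z)$, and let $\xi_j^\perp$ be the component of $\xi_j$ orthogonal to $\Pi$. Define an increasing bijection $H:\mathbb R\to(0,\infty)$ by
$$H(h)=e^{h-1}\ \text{ for }h\le1,\qquad H(h)=h\ \text{ for }h\ge1 .$$

**Procedure-Clearing (the map $\Psi_z$)**

1. Move particle 1 by $z$.
2. Move every obstacle with $h_j(z)<1$ outward along $e_j=\xi_j^\perp/|\xi_j^\perp|$, until its gap with particle 1 is $H(h_j(z))$.
3. Apply the cascade to the subtree of each of these obstacles.

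The shifts are unchanged. Step 2 increases $|\xi_j^\perp|^2$ by $2(H-h_j)$. If $|\xi_j^\perp|\ge\sqrt d/2$, the displacement is $t_j/\sqrt d$ with $t_j\le2(1-h_j)$. Its Jacobian is
$$H'(h_j)\left(\frac{|\xi_{j,\rm new}^\perp|}{|\xi_j^\perp|}\right)^{d-4}\ge e^{-(1-h_j)} .$$

Let $I\subset\Pi$ be a segment of length between $\sqrt d/2$ and $4\sqrt d$. An obstacle is *active* if $\min_Ih_j<1$. Put $f_0(h)=(1-h)_++(1-h)_+^2$. Call $I$ *good* if the following hold.

- (a) Every active obstacle has $|\xi_j^\perp|\ge\sqrt d/2$, has $\min_Ih_j\ge1-t_*/2$, and has a safe cascade.
- (b) The sum $\Sigma(z)=\sum_jZ_jf_0(h_j(z))$ is at most $C\Phi$ on $I$.
- (c) $\sum_{\rm active}Z_j\le e^d$.

At finite $N$ we also require the explored particles to form a tree, with no further separation below $3\sqrt d$ among them or with the segment. The explored particles are the active obstacles, their cascades, and all neighbors of these within distance $3\sqrt d$.

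**Lemma 5.** *The probability that $I$ is not good tends to zero as $N\to\infty$ and then $d\to\infty$, uniformly in $\alpha$. If $I$ is good and $z\in I$, then $\Psi_z$ produces an allowed configuration, and its speed along $I$ is at most $e^d$. For every nonnegative function $f$,*
$$\mathbb E_{\mu_0}\big[1_{I\ \rm good}\,f\circ\Psi_z\big]\le e^{Cd\alpha^3}\,\mathbb E_\mu f .\tag{S9}$$

*Proof.* By the volume of a spherocylinder, the expected number of obstacles with $\min_Ih_j<-y$ is at most $C\Phi\sqrt d\,e^{-y/2}$ for $y\ge-1$. The expected number of active obstacles with $|\xi_j^\perp|<\sqrt d/2$ is at most $C\Phi d\,2^{-d}$. Together with the safety estimate and Markov's inequality, these bounds handle (a) and (c).

The $Z_j$ are independent, identically distributed marks. Therefore $\Sigma$ is stationary, with mean and variance at most $C\Phi$. Its derivative along $I$ has mean zero and variance at most $C\Phi$, since $\mathbb E(\xi\cdot e)^2=|\xi|^2/d$. For $\tilde\Sigma=\Sigma-\mathbb E\Sigma$, we have
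$$\sup_I\tilde\Sigma^2\le\frac1{|I|}\int_I\tilde\Sigma^2+2\int_I|\tilde\Sigma\tilde\Sigma'| .$$
The right side has mean at most $C\Phi\sqrt d$. Condition (b) thus fails with probability at most $C\sqrt d/\Phi\to0$.

The image is allowed because $H>0$ and by Lemma 4. Each obstacle moves at speed at most 4. The total squared speed is therefore at most $1+16\alpha^2\sum_{\rm active}Z_j\le e^{2d}$. By Lemma 4 and (b), the total Jacobian is at least
$$e^{-C\alpha^2\Sigma(z)}\ge e^{-Cd\alpha^3}.$$

It remains to check that $\Psi_z$ is injective on the good set, at fixed shifts and $z$. The original position of particle 1 is known from the image. The displaced obstacles are exactly those whose new gap is below 1, and inverting $H$ recovers their positions.

Suppose now that the original position and the displacement of a member of generation $n-1$ are known. Relative to that position, its children in the cascade keep their directions. Their gaps undergo the increasing map $g\mapsto g+ts_k(1-g/\ell_n)$, which fixes $\ell_n$. They are thus exactly its children with image gap below $\ell_n$, and their original positions can be recovered. The tree condition excludes any other particle from this range. Induction proves injectivity.

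A change of variables and (S8) give (S9). ∎

### C. Upper bound on the escape time

Start from $\mu$, and let $I$ be the segment from 0 to $4\sqrt d$ along the first axis. Locally, passing from $\mu_0$ to $\mu$ deletes obstacles, which preserves goodness. So $I$ is good with probability tending to one.

First deform the configuration into its image under $\Psi_0$, using $(1-\vartheta)h+\vartheta H(h)$ in place of $H$ for $0\le\vartheta\le1$. All initial gaps are positive, so this deformation is allowed. Its displacements are smaller than those of $\Psi_0$ and its slopes are larger, so the proof of Lemma 5 applies. Then follow $\Psi_z$ along $I$. By (S8), the bound (S9) holds along this whole path with $\mu$ in place of $\mu_0$.

Divide the first coordinate circle into intervals $A$ with lengths in $[\sqrt d,2\sqrt d]$. Let $A^+$ be $A$ enlarged by $\sqrt d$ on each side, and let $T_A$ be the exit time of $x_1^1$ from $A^+$. If $x_1^1(0)\in A$, then $T(\sigma)\le T_A$.

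For $\lambda>0$, define
$$u_A(x)=\mathbb E_x\big[1-e^{-\lambda T_A}\big].$$
This function vanishes outside $A^+$. Testing its resolvent equation against $u_A$ gives $\mathbb E\Gamma(u_A)\le\lambda\,\mu(x_1^1\in A^+)$. Summing over $A$ gives $\sum_A\mathbb E\Gamma(u_A)\le3\lambda$.

A path that starts in $A$ ends outside $A^+$. Integrate the gradient of $u_A$ along it, and apply (S9) and Cauchy–Schwarz:
$$\mathbb E\Big[1_{I\ \rm good}\sum_A1_{x_1^1\in A}\,u_A\Big]\le e^{C_2d\alpha^3}\sqrt{3\lambda}.$$
Integration along these paths is valid for $H^1$ functions. They lie in the open allowed region, and (S9) allows approximation by smooth functions.

Choose $\lambda=e^{-3C_2d\alpha^3}$. Then
$$\mathbb P\big(T(\sigma)>1/\lambda\big)\le\mathbb P(I\text{ not good})+Ce^{-C_2d\alpha^3/2}\to0 .$$
This completes the proof of (2).

### D. Lower bound on the diffusivity

Draw an $n\times n$ square grid on the periodic plane $\Pi$, with spacing $L/n\in[\sqrt d/2,\sqrt d]$.

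At fixed $d$ and $\alpha$, the exploration around the entire plane involves $O(L^2)$ particles in expectation. Since $L^4/N\to0$ for $d>4$, it can be coupled to the Poisson model, with no cycle, with probability tending to one. In that model, the goodness of an edge depends only on obstacles within distance $2\sqrt d$ of it and on their subtrees. The good edges thus form a percolation process whose dependence range is an absolute constant. Each edge is bad with probability at most some $\epsilon_d\to0$.

There are at most $n^24^l$ simple dual cycles of length $l$. More than half the edges crossed by a given one are bad with probability at most $2^l\epsilon_d^{\,cl}$. For large $d$, the sum over $l\ge n$ tends to zero as $n\to\infty$. With probability at least $1/2$, every noncontractible simple dual cycle therefore crosses at least $n/2$ good edges.

Take any trial function $f$ in (T1). On the endpoints of good edges, set
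$$u(z)=(x_1^1+f)\circ\Psi_z .$$
Extend $u$ to the remaining vertices so that $u(z)-z^1$ is periodic. Write $\delta_eu$ for the increment along edge $e$.

The function $u$ increases by $L$ once around the torus. For almost every level modulo $L$, its level lines on the dual grid therefore contain a noncontractible cycle. Integrating over levels gives
$$\sum_{e\ \rm good}|\delta_eu|\ge Ln/2 .$$
There are $2n^2$ edges, so Cauchy–Schwarz gives $\sum_{e\ \rm good}|\delta_eu|^2\ge L^2/8$.

On the other hand, Lemma 5 gives, for each edge,
$$\mathbb E_{\mu_0}\big[1_{e\ \rm good}\,|\delta_eu|^2\big]\le(L/n)^2\,e^{2d}\,e^{Cd\alpha^3}\,\mathbb E\Gamma(x_1^1+f).$$
Summing over edges, we find
$$\frac{L^2}{16}\le2L^2e^{2d+Cd\alpha^3}\,\mathbb E\Gamma(x_1^1+f).$$
Taking the infimum over $f$ yields $D_N\ge e^{-Cd\alpha^3}$ for all large $N$. This completes the proof of the Theorem. ∎
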